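\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\BG}{\mathbf{G}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BL}{\mathbf{L}}
\newcommand{\BT}{\mathbf{T}}
\newcommand{\BW}{\mathbf{W}}
\newcommand{\SR}{\mathsf{SR}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\rk}{rk}

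\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\title{Exceptional collections and tilting bundles from convex sets of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every generalized flag variety, over any field and over the integers, we construct full exceptional collections with the following property: wherever the collection is cut, the two parts are generated by equivariant vector bundles whose direct sum is a tilting bundle. The construction depends on a generic rational weight. It shows that the homogeneous bundles with highest weights in a suitable translate of any Weyl-invariant convex body generate a subcategory with a full exceptional collection and a tilting bundle.
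\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kuznetsov and Polishchuk \cite{KP} found exceptional collections of the expected length on the homogeneous varieties of classical groups. Their method is to single out sets of weights, called blocks, for which the corresponding irreducible bundles, though not exceptional, generate the same category as an exceptional collection. In this paper we show that for every semisimple group, Weyl-invariant convex bodies give sets with this property. We also show that the resulting subcategories and their orthogonals carry compatible tilting bundles.

\subsection{An overview of earlier work}

Let $\kk$ be a field or $\ZZ$, let $X$ be a smooth projective $\kk$-scheme, and let $\D(X)$ be its bounded derived category. Angular brackets denote the thick subcategory generated by a set of objects. A sequence $\CE_1,\dots,\CE_N$ is an {\sf exceptional collection} if $\RHom(\CE_i,\CE_i)=\kk$ and $\RHom(\CE_j,\CE_i)=0$ for $j>i$. It is {\sf full} if it generates $\D(X)$, and {\sf strong} if all morphisms between its members have degree $0$. A vector bundle $\CT$ is a {\sf tilting bundle} for a subcategory $\CA$ if $\langle\CT\rangle=\CA$ and $\Ext^{>0}(\CT,\CT)=0$. The subject is organized around the following statement.

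\begin{conjecture}[see {\cite[Conj.~1.1]{KP}}]\label{conj}
Every variety $\BG/\BP$, with $\BG$ semisimple and $\BP$ parabolic, has a full exceptional collection of vector bundles.
\end{conjecture}

The published results closest to ours are these.

\begin{description}
\item[Type $A$] In characteristic $0$, Beilinson \cite{Bei} and Kapranov \cite{Kap} gave full strong collections of bundles. Tilting bundles on Grassmannians in all characteristics, and over $\ZZ$, are due to Kaneda \cite{Kan}, Buchweitz--Leuschke--Van den Bergh \cite{BLV} and Efimov \cite{Ef}.
\item[Types $B$, $C$, $D$] In characteristic $0$, \cite[Thm.~1.2]{KP} gives an exceptional collection of $\rk K_0$ equivariant objects on each isotropic Grassmannian. In type $C$ it is full and consists of bundles, by Fonarev \cite{Fon} and Guseva--Novikov \cite{GN}. See \cite{MR} for the spinor tenfold.
\item[All types] Samokhin and van der Kallen \cite{SvdK} constructed full exceptional collections of complexes on every $\BG/\BP$ over $\ZZ$, ordered compatibly with the Bruhat order. Twisted forms are treated in \cite{AS}.
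\end{description}

\subsection{The statement of results}

From now on $\BG$ is a split simply connected semisimple group over $\kk$, $\BP$ is any parabolic subgroup, $X=\BG/\BP$ and $N=\rk K_0(X)$.

If a full strong collection of bundles is cut at any place, then each part has a tilting bundle and the sum of the two is tilting. Our main result is that this property can be achieved in complete generality.

\begin{theorem}\label{main}
There are a full exceptional collection $\CE_1,\dots,\CE_N$ of $\BG$-equivariant objects in $\D(X)$ and equivariant vector bundles $\CT_1,\dots,\CT_N,\CT'_1,\dots,\CT'_N$ such that for \emph{every} $0\le i\le N$
\[
\langle\CE_1,\dots,\CE_i\rangle=\langle\CT_1,\dots,\CT_i\rangle,\qquad
\langle\CE_{i+1},\dots,\CE_N\rangle=\langle\CT'_{i+1},\dots,\CT'_N\rangle,
\]
and
\[
\CT^{(i)}=\CT_1\oplus\dots\oplus\CT_i\oplus\CT'_{i+1}\oplus\dots\oplus\CT'_N
\]
is a tilting bundle for $\D(X)$. Moreover, $\Ext^{>0}(\CT^{(i)},\CT^{(i)}\otimes\omega_X^{-m})=0$ for all $m\ge0$.
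\end{theorem}

This contains \cite[Thm.~1.2]{KP} and the existence of full collections proved in \cite{SvdK}. The proof uses neither.

The subcategories that occur have a simple description. Let $\Lambda$ be the weight lattice, $\BW$ the Weyl group, $\BL$ the Levi subgroup of $\BP$, $I$ its set of simple roots, and $\Lambda_\BL^+$ the set of $\BL$-dominant weights. For $\lambda\in\Lambda^+_\BL$ let $\CU^\lambda$ be the bundle attached to the dual Weyl module of $\BL$ with highest weight $\lambda$. In characteristic $0$ these are the irreducible equivariant bundles.

\begin{theorem}\label{blocks}
Let $\Omega\subset\Lambda\otimes\RR$ be any compact convex $\BW$-invariant set. Let $c\in\Lambda\otimes\RR$ satisfy $0\le\langle c,\alpha^\vee\rangle\le1$ for $\alpha\in I$. Then the subcategory
\[
\CA=\langle\,\CU^\lambda\mid\lambda\in\Lambda_\BL^+,\ \lambda+c\in\Omega\,\rangle
\]
is generated by an initial segment of a collection as in Theorem~\ref{main}. In particular, it is admissible, and both $\CA$ and ${}^\perp\CA$ have full exceptional collections and tilting bundles.
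\end{theorem}

For example, in characteristic $0$ one can take all $\CU^\lambda$ whose Casimir eigenvalue $\|\lambda+\rho\|^2-\|\rho\|^2$ is at most a given number. On the complete flag variety there is no condition on $c$, so the theorem applies to the line bundles in any translate of $\Omega$. One special case is the following.

\begin{corollary}\label{half}
On $\BG/\BB$, with $\BG$ nontrivial, there is an equivariant vector bundle $\CT$ such that $\CT\oplus\CT(\rho)$ is a tilting bundle and $\RHom(\CT(\rho),\CT)=0$.
\end{corollary}

Theorem~\ref{main} falls short of Conjecture~\ref{conj}. It treats each cut separately, and we do not prove that the individual objects $\CE_i$ are vector bundles.

\subsection{An overview of the construction}

\subsubsection{The choice of a centre}

A {\sf centre} is a weight $c\in\Lambda\otimes\QQ$ such that
\[
\langle c,\beta^\vee\rangle\notin\ZZ\ \text{ for all roots }\beta,\qquad
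0<\langle c,\alpha^\vee\rangle<1\ \text{ for all }\alpha\in I.
\]
If $c$ is a centre, then so is $\bar c=\rho-c$.

\subsubsection{The indexing set}

Let $\SR\subset\BW$ be the set of elements that map the dominant chamber into the $\BL$-dominant cone. It has $N$ elements. For $w\in\SR$ let $x_w$ be the unique point of $w^{-1}c+\Lambda$ in the open box
\[
\{x\mid 0<\langle x,\alpha^\vee\rangle<1\text{ for all simple roots }\alpha\}.
\]
Define integral weights $\lambda_w$ and $\mu_w$ by
\begin{equation}\label{weights}
\lambda_w+c=wx_w,\qquad \mu_w+\bar c=w(\rho-x_w).
\end{equation}
Their $I$-coordinates exceed $-1$, so they are $\BL$-dominant. Replacing $c$ by $\bar c$ interchanges $\lambda_w$ and $\mu_w$.

For real weights we write $x\le y$ if $x\in\Conv(\BW y)$, and $x<y$ if in addition $x\notin\BW y$. A numbering $w_1,\dots,w_N$ of $\SR$ is {\sf admissible} if $x_{w_i}<x_{w_j}$ implies $i<j$.

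\subsubsection{The main result}

\begin{theorem}\label{precise}
For every centre and every admissible numbering there are objects as in Theorem~\ref{main} such that for all $i$
\[
\langle\CE_j\rangle_{j\le i}=\langle\CU^{\lambda_{w_j}}\rangle_{j\le i},\qquad
\langle\CE_j\rangle_{j>i}=\langle(\CU^{\mu_{w_j}})^*\rangle_{j>i}.
\]
\end{theorem}

The proof has three steps. First, the rational weight $\lambda+c$ defines a $\QQ$-divisor on a Bott--Samelson variety. Rounding it down and pushing forward, we enlarge $\CU^\lambda$ to a bundle with good vanishing properties, and from these bundles we build a tilting bundle for each centre. Second, the identity $\lambda_w+\mu_w=w\rho-\rho$ and convexity show that the tilting bundles for $c$ and $\bar c$ pair unitriangularly. Third, a formal argument turns such a pair of tilting bundles into an exceptional collection.

\subsubsection{The origin of the ideas}

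When $c$ is a small positive multiple of $\rho$, the $\lambda_w$ are Steinberg's weights \cite{St}. Their use for exceptional collections comes from \cite{AAGZ,SvdK}, and the reduction in Lemma~\ref{generation} follows \cite{Ana,SvdK}. Our bundles $\nabla_c(\lambda)$ and $\Delta_c(\lambda)$ are fractional versions of the $\BB$-modules of Polo, van der Kallen and Mathieu \cite{Po,vdK,Ma}, on which \cite{SvdK} is based. The vanishing theorem rests on Mathieu's results, and Proposition~\ref{tilting} is a form of Ringel's construction \cite{Ri}. For that particular centre, a single tilting bundle can be extracted from these works. What we add is the freedom of the centre, the pairing between $c$ and $\bar c$, and the resulting compatibility with every cut. Rounded fractional divisors play a similar role on toric varieties \cite{Th,Bo2}, and tilting bundles depending on an alcove are known on cotangent bundles of flag varieties \cite{BM}.

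\subsection{Further questions}

\begin{question}
For which centres and numberings are all the $\CE_i$ shifts of vector bundles?
\end{question}

\begin{question}
For classical groups, are these collections related by mutations to those of \cite{KP}?
\end{question}

\subsection{The structure of the paper}

Section~\ref{s-prelim} contains facts on weights and on varieties of galleries. The formal argument is in Section~\ref{s-formal}. In Section~\ref{s-bundles} we construct the bundles, and in Section~\ref{s-verify} we verify generation and triangularity. Section~\ref{s-proofs} proves the theorems and lists the weights for classical groups.

\section{Preliminaries}\label{s-prelim}

\subsection{Notation}

All functors are derived, unless we write $R^i$ or $H^i$.

\begin{itemize}
\item $\BT\subset\BB\subset\BP$ are a split maximal torus and the Borel subgroup of the negative roots. We put $F=\BG/\BB$, with projection $\pi\colon F\to X$.
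\item $\CL(\lambda)$ is the line bundle on $F$ with fibre of weight $\lambda$ at the base point. It is nef for dominant $\lambda$ and ample for strictly dominant $\lambda$. By Kempf's theorem, $\CU^\lambda=\pi_*\CL(\lambda)$ for $\lambda\in\Lambda_\BL^+$.
\item $x^+$ is the dominant element of $\BW x$, and $\|\cdot\|$ is a $\BW$-invariant Euclidean norm.
\item $x^\dagger=-w_0^\BL x$, where $w_0^\BL$ is the longest element of $\BW_\BL$. This involution permutes $I$, so it preserves $\Lambda^+_\BL$ and the set of centres. We have $\omega_X^{-1}=\CU^{\rho-\rho^\dagger}$.
\item $\D^\BG(X)$ is the bounded derived category of equivariant coherent sheaves. Its $\Ext$-groups, written $\Ext_\BG$, are the $\BG$-hypercohomology of $\RHom$.
\end{itemize}
Standard facts on representations can be found in \cite{Ja}.

\subsection{Weyl group action}

Recall that $x\le y$ if and only if $y^+-x^+$ is a nonnegative real combination of simple roots. Dominant weights are such combinations. Also, $x<y$ implies $\|x\|<\|y\|$.

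\begin{lemma}\label{convex}
Let $x,y$ be dominant, $x'\le x$ and $y'\le y$. Then $x'+y'\le x+y$. If $x'+y'=w(x+y)$, then $x'=wx$ and $y'=wy$.
\end{lemma}
\begin{proof}
For any $w\in\BW$, both $x-w^{-1}x'$ and $y-w^{-1}y'$ are nonnegative combinations of simple roots. So is their sum, and it vanishes only if both do.
\end{proof}

\subsection{The bundles $\CU^\lambda$}

Fix a centre $c$. For $\mu,\lambda\in\Lambda$ write $\mu\prec\lambda$ if $\mu+c<\lambda+c$. Every $\lambda$ has finitely many predecessors. Let $\D^\BG_{\prec\lambda}\subset\D^\BG(X)$ be the triangulated subcategory generated by the $\CU^\mu$ with $\mu\in\Lambda_\BL^+$ and $\mu\prec\lambda$.

Let $\alpha$ be a simple root and $\pi_\alpha$ the corresponding $\mathbb P^1$-fibration of $F$. If $m=\langle\mu,\alpha^\vee\rangle<0$, then $\pi_\alpha^*\pi_{\alpha*}\CL(\mu)[1]$ is a vector bundle with an equivariant filtration whose quotients are
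\begin{equation}\label{string}
\CL(\mu+j\alpha),\qquad 0<j<-m.
\end{equation}

\begin{lemma}\label{lower}
Let $\lambda\in\Lambda_\BL^+$.

\noindent$(i)$ The weight $\lambda$ occurs once in the fibre of $\CU^\lambda$, and all other weights are $\prec\lambda$.

\noindent$(ii)$ If $\mu\notin\Lambda^+_\BL$, then $\pi_*\CL(\mu)\in\D^\BG_{\prec\mu}$.

\noindent$(iii)$ There is a morphism $(\CU^{\lambda^\dagger})^*\to\CU^\lambda$ with cone in $\D^\BG_{\prec\lambda}$. Duality takes the category $\D^\BG_{\prec\lambda^\dagger}$, formed for the centre $c^\dagger$, into $\D^\BG_{\prec\lambda}$.
\end{lemma}
\begin{proof}
(i) Let $\nu\neq\lambda$ be a weight. Since $c$ is strictly $\BL$-dominant, Lemma~\ref{convex} for $\BW_\BL$ shows that $\nu+c$ lies in $\Conv(\BW_\BL(\lambda+c))$ and is not a vertex.

(ii) Choose $\alpha\in I$ with $m=\langle\mu,\alpha^\vee\rangle<0$. The segment from $\mu+c$ to $s_\alpha(\mu+c)$ consists of the points $\mu+c+t\alpha$ with $0\le t\le-m-\langle c,\alpha^\vee\rangle$. As $\langle c,\alpha^\vee\rangle<1$, all weights in \eqref{string} are $\prec\mu$. Since $\pi$ factors through $\pi_\alpha$, we conclude by induction.

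(iii) Take the canonical map from the Weyl module of $\BL$ to the dual Weyl module. The weights of its kernel and cokernel are strictly below $\lambda$ in the dominance order of $\BL$. A finitely generated $\BL$-module $M$ with a maximal weight $\mu$ maps to $M_\mu\otimes H^0_\BL(\mu)$, bijectively in weight $\mu$. By induction, the kernel and the cokernel therefore lie in the triangulated category generated by the dual Weyl modules with highest weights below $\lambda$. These weights are $\prec\lambda$ by (i). The last assertion follows, because $\dagger$ identifies the orders for $c$ and $c^\dagger$.
\end{proof}

The next lemma replaces the Borel--Weil--Bott theorem in arbitrary characteristic.

\begin{lemma}\label{bott}
For $\nu\in\Lambda$ we have $R\Gamma(F,\CL(\nu-\rho))=0$ unless $\rho\le\nu$. Moreover, $R\Gamma(F,\CL(w\rho-\rho))=\kk[-\ell(w)]$.
\end{lemma}
\begin{proof}
If $\nu-\rho$ is dominant, then $\rho\le\nu$. Otherwise $\langle\nu,\alpha^\vee\rangle\le0$ for some simple root $\alpha$. By \eqref{string}, the complex for $\nu$ is then an iterated extension of the complexes for $\nu+j\alpha$, $0<j\le-\langle\nu,\alpha^\vee\rangle$, shifted by $[-1]$. These weights are $\le\nu$ and have greater height. Descending induction on the height in the finite set $\Lambda\cap\Conv(\BW\nu)$ proves the first claim. If $\nu=w\rho$ with $w\ne1$, all these weights except $s_\alpha w\rho$ are $<\rho$, so they contribute nothing. Since $\ell(s_\alpha w)=\ell(w)-1$, the second claim follows by induction.
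\end{proof}

\subsection{Varieties of galleries}

For a word $(s_1,\dots,s_l)$ in the simple reflections, with simple roots $\alpha_1,\dots,\alpha_l$, put
\[
Z=\{(f_0,\dots,f_l)\in F^{l+1}\mid \pi_{\alpha_j}(f_{j-1})=\pi_{\alpha_j}(f_j)\text{ for all }j\}.
\]
Let $p_j\colon Z\to F$ be the projections, $p=p_0$ and $q=p_l$. Then $p$ is a tower of $\mathbb P^1$-bundles whose fibre is the Bott--Samelson variety of the word. The group $\operatorname{Pic}Z$ is generated by $p^*\Lambda$ and the divisors $\delta_j=\{f_{j-1}=f_j\}$. We write it additively, identifying $\nu$ with $\CL(\nu)$. With $w=s_1\cdots s_l$ and $\beta_j=s_l\cdots s_{j+1}\alpha_j$, we have equivariantly
\begin{equation}\label{chevalley}
q^*\nu=p^*(w\nu)+D(\nu),\qquad D(\nu)=\sum_j\langle\nu,\beta_j^\vee\rangle\,\delta_j.
\end{equation}
For $l=1$ this is checked by restricting to a fibre of $p$ and to the diagonal, and the general case follows by iteration. If the word is reduced, the $\beta_j$ are positive, and the complement of the $\delta_j$ in the base fibre of $p$ is the Schubert cell of $w$.

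We use two known facts, due to Mehta--Ramanathan and Mathieu.

\begin{theorem}\label{split}
Let $\kk$ be algebraically closed of characteristic $\ell>0$.

\noindent$(i)$ The variety $Z$ has a Frobenius splitting compatible with all $\delta_j$. Hence the map $\CO_Z\to\mathrm{Fr}^e_*\CO_Z(\sum b_j\delta_j)$ splits whenever $0\le b_j<\ell^e$.

\noindent$(ii)$ For every equivariant line bundle $\CM$ on $Z$, the $\BG$-module $H^0(Z,\CM)$ has a good filtration. In particular, its higher $\BG$-cohomology vanishes.
\end{theorem}

Part (i) follows from \cite[Thm.~2.2.3]{BK}, applied to a reduced word for the longest element of $\BW$ followed by our word; that Bott--Samelson variety maps birationally onto $Z$. Part (ii) is the theorem of \cite{Ma} on canonically split varieties; see \cite[Prop.~4.1.17, Thm.~4.2.13]{BK}.

\begin{lemma}\label{kodaira}
Let $\CM$ be an equivariant line bundle on $Z$ whose class in $\operatorname{Pic}Z\otimes\QQ$ is
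\[
\sum_{j=0}^lp_j^*\nu_j-\sum_{j=1}^la_j\delta_j,
\]
where the $\nu_j$ are dominant rational weights, $\nu_0$ is strictly dominant, and the $a_j$ are rational with $0<a_j<1$. Then $H^{>0}(Z,\CM)=0$ and $H^{>0}(\BG,H^0(Z,\CM))=0$.
\end{lemma}
\begin{proof}
First let $\kk$ be a field of characteristic $\ell>0$, which we may take algebraically closed. Write an ample class as $H=p^*\nu+\sum b_j\delta_j$. For small rational $\varepsilon>0$ the class
\[
A=\textstyle\sum p_j^*\nu_j-\varepsilon p^*\nu+\varepsilon H
\]
is ample, and $\CM=A-\sum a'_j\delta_j$ with $a'_j=a_j+\varepsilon b_j\in(0,1)$. By Theorem~\ref{split}(i), $H^i(Z,\CM)$ embeds into the $i$-th cohomology of
\[
\ell^e\CM+\textstyle\sum\lfloor\ell^ea'_j\rfloor\delta_j=\ell^eA-\sum\{\ell^ea'_j\}\delta_j .
\]
For large $e$ this is a large multiple of a fixed ample line bundle plus one of finitely many line bundles. So its higher cohomology vanishes by Serre's theorem. The second claim is Theorem~\ref{split}(ii).

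All the data are defined over $\ZZ$. By semicontinuity and base change, $R\Gamma(Z_\ZZ,\CM)$ is a free module in degree $0$. Its $\BG$-cohomology groups are finitely generated \cite[II.B]{Ja}, so they vanish in positive degrees by the universal coefficient theorem. The case of characteristic $0$ follows by flat base change.
\end{proof}

\section{Opposite tilting bundles}\label{s-formal}

In this section $\kk$ is a field.

\begin{proposition}\label{formal}
Let $X$ be a smooth projective variety with $\rk K_0(X)=N$. Let $\CT=\bigoplus_{i=1}^N\CT_i$ and $\CT'=\bigoplus_{i=1}^N\CT'_i$ be tilting bundles for $\D(X)$ such that
\begin{equation}\label{opposite}
\Ext^\bullet(\CT'_j,\CT_i)=0\ \text{ for }j>i,\qquad\dim\Ext^\bullet(\CT'_i,\CT_i)=1.
\end{equation}
Put $\CA_i=\langle\CT_1,\dots,\CT_i\rangle$ and $\CB_i=\langle\CT'_{i+1},\dots,\CT'_N\rangle$. Then there is a full exceptional collection $\CE_1,\dots,\CE_N$ with $\CA_i=\langle\CE_j\rangle_{j\le i}$ and $\CB_i=\langle\CE_j\rangle_{j>i}$ for all $i$.
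\end{proposition}
\begin{proof}
We first show that $\CB_i={}^\perp\CA_i$. Let $R=\End(\CT)$, and let $e_i\in R$ be the projector onto $\CT_i$. The functor $\Phi=\RHom(-,\CT)$ is an anti-equivalence onto the bounded derived category of finite-dimensional $R$-modules \cite{Bo1}. So $R$ has $N$ simple modules.

By \eqref{opposite}, all composition factors of the cohomology of $\Phi(\CT'_j)$ are killed by $e_1,\dots,e_{j-1}$. Exactly one of them, counted with multiplicity, is not killed by $e_j$; call it $S_j$. The $S_j$ are pairwise non-isomorphic, so they are all the simple modules. The other factors of $\Phi(\CT'_j)$ are then among $S_{j+1},\dots,S_N$. By descending induction, $\Phi(\CB_i)$ is generated by $S_{i+1},\dots,S_N$. This is the category of complexes whose cohomology is killed by $e_1,\dots,e_i$, that is, $\Phi({}^\perp\CA_i)$.

Now suppose that $\CA_{i-1}$ is generated by an exceptional collection $\CE_1,\dots,\CE_{i-1}$. Then it is admissible, so there is a triangle
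\begin{equation}\label{triangle}
\CE_i\to\CT_i\to A,\qquad\CE_i\in\CB_{i-1},\quad A\in\CA_{i-1}.
\end{equation}
We have $\CA_i=\langle\CA_{i-1},\CE_i\rangle$, and it remains to show that $\CE_i$ is exceptional.

Put $\CT'_{\ge i}=\bigoplus_{j\ge i}\CT'_j$. The functor $\RHom(\CT'_{\ge i},-)$ embeds $\CB_{i-1}$ fully faithfully into the derived category of $\End(\CT'_{\ge i})$. By \eqref{opposite} it kills $A$ and sends $\CE_i$ to a shift of a one-dimensional module. Hence
\[
\Ext^{<0}(\CE_i,\CE_i)=0,\qquad\Hom(\CE_i,\CE_i)=\kk.
\]

For positive degrees we use the other tilting bundle, as in silting reduction \cite{AI}. Put $\CT_{<i}=\bigoplus_{j<i}\CT_j$. The complex $\RHom(A,\CT_{<i})=\RHom(\CT_i,\CT_{<i})$ is perfect over $\End(\CT_{<i})$ and concentrated in degree $0$. A finite projective resolution of it represents $A$ by a complex of summands of sums of $\CT_{<i}$, placed in degrees $\ge0$. Therefore $\Ext^{>0}(A,\CT_i)=0$. Now \eqref{triangle} gives
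\[
\Ext^{>0}(\CE_i,\CE_i)=\Ext^{>0}(\CE_i,\CT_i)=0.\qedhere
\]
\end{proof}

\section{Constructing the bundles}\label{s-bundles}

\subsection{The first approximation}

Fix a reduced word for each element of $\BW$. Let $c$ be a centre and $\lambda\in\Lambda^+_\BL$. Write $\lambda+c=wx$ with $x$ strictly dominant, and let $Z$ be the variety of galleries for $w$. All coefficients of $D(x)$ are positive and non-integral. Define
\[
\CM_c(\lambda)=p^*\CL(\lambda)\otimes\CO_Z(\lfloor D(x)\rfloor),\qquad
\CN_c(\lambda)=p_*\CM_c(\lambda),\qquad
\nabla_c(\lambda)=\pi_*\CN_c(\lambda).
\]
By \eqref{chevalley}, in $\operatorname{Pic}Z\otimes\QQ$ we have
\begin{equation}\label{class}
\CM_c(\lambda)=q^*x-p^*c-\{D(x)\},
\end{equation}
and every $\delta_j$ has a coefficient in $(0,1)$ in the fractional part $\{D(x)\}$. For a character $\chi$ of $\BP$ the definition gives
\begin{equation}\label{twist}
\nabla_c(\lambda)\otimes\CU^\chi=\nabla_{c-\chi}(\lambda+\chi).
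\end{equation}

\begin{lemma}\label{leading}
There is a morphism $\CU^\lambda\to\nabla_c(\lambda)$, injective on zeroth cohomology sheaves, whose cone lies in $\D^\BG_{\prec\lambda}$.
\end{lemma}
\begin{proof}
By \eqref{class}, Lemma~\ref{kodaira} applies to $\CM_c(\lambda)\otimes p^*\CL(m\rho)$ for all large $m$. Thus $R^{>0}p_*\CM_c(\lambda)=0$ over every field, and $\CN_c(\lambda)$ is a vector bundle compatible with base change. We may compute the weights of its fibre over a field.

Let $Z^0$ be the base fibre of $p$. The weights in question are $\lambda+\gamma$, where $\gamma$ is the weight of a $\BT$-eigenfunction $f\in H^0(Z^0,\CO(\lfloor D(x)\rfloor))$. Such an $f$ is regular on the Schubert cell. So $\gamma$ lies in the root lattice, and $\gamma=0$ exactly when $f$ is constant.

Choose $n>0$ with $nx\in\Lambda$. By \eqref{chevalley}, $f^n$ gives a nonzero section of $q^*\CL(nx)$ on $Z^0$, of weight $n(\lambda+c+\gamma)$. The space of these sections is obtained from the character $nx$ by successive induction to minimal parabolic subgroups, so its weights lie in $\Conv(\BW nx)$. Hence $\lambda+\gamma+c\le\lambda+c$.

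Suppose that $\lambda+\gamma+c=v(\lambda+c)$ with $v\in\BW$. Then $vc-c$ lies in the root lattice. But $c$ lies on no wall of the affine Weyl group, so its stabilizer in that group is trivial. Thus $v=1$ and $\gamma=0$.

We have shown that the constants give a subbundle $\CL(\lambda)\subset\CN_c(\lambda)$, and that the quotient is filtered by line bundles $\CL(\mu)$ with $\mu\prec\lambda$. Now apply $\pi_*$ and Lemma~\ref{lower}(ii).
\end{proof}

\subsection{The vanishing theorem}

\begin{definition}
A pair of centres $(a,b)$ is {\sf positive} if there is a centre $y$ such that $y^\dagger-a$ and $y-b$ are dominant.
\end{definition}

\begin{lemma}\label{pairs}
If $a=b^\dagger$, or if $a+b=\rho^\dagger$, then the pair of centres $(a,b)$ is positive.
\end{lemma}
\begin{proof}
In the first case take $y=b$. In the second, choose a $\BW_\BL$-invariant rational weight $\chi$ such that $z=a+\chi$ has $\langle z,\alpha^\vee\rangle=1/2$ for all simple roots $\alpha\notin I$. Both $z$ and $\rho-z$ are strictly dominant. Put $y_0=\rho^\dagger+\chi$. Since $\chi^\dagger=-\chi$, we have
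\[
y_0-b=z,\qquad y_0^\dagger-a=\rho-z.
\]
The $I$-coordinates of $y_0$ equal $1$, so $y_0$ is a limit of centres. Any centre $y$ close enough to $y_0$ will do.
\end{proof}

\begin{proposition}\label{vanishing}
Let $(a,b)$ be a positive pair, $\lambda,\mu\in\Lambda_\BL^+$, and $\chi$ a dominant character of $\BP$. Then $K=\nabla_a(\lambda)\otimes\nabla_b(\mu)\otimes\CU^\chi$ satisfies
\[
\Ext^{>0}(\CO_X,K)=\Ext^{>0}_\BG(\CO_X,K)=0.
\]
\end{proposition}
\begin{proof}
Let $y$ be as in the definition, and let $Z_0$ be the variety of galleries for $w_0^\BL$. The map $\varphi=(p,q)\colon Z_0\to F\times_XF$ is birational. Put $\CM_0=\CO_{Z_0}(\lfloor D(y)\rfloor)$. By \eqref{chevalley},
\begin{equation}\label{middle}
\CM_0=p^*y^\dagger+q^*y-\{D(y)\}.
\end{equation}

We claim that $\varphi_*\CM_0=\CO$. The divisor $\lfloor D(y)\rfloor$ is effective, so there is a natural map $\CO\to\varphi_*\CM_0$, and we may check over a field that it is an isomorphism. If $\delta_j$ is not contracted by $\varphi$, then the word with the $j$-th letter omitted is reduced. This means $\ell(w_0^\BL s_{\beta_j})=\ell(w_0^\BL)-1$, that is, $\beta_j\in I$. In that case $\lfloor\langle y,\beta_j^\vee\rangle\rfloor=0$. So $\lfloor D(y)\rfloor$ is $\varphi$-exceptional, and $R^0\varphi_*\CM_0=\CO$. By \eqref{middle}, Lemma~\ref{kodaira} applies to $\CM_0+m(p^*\rho+q^*\rho)$ for all large $m$. Hence the higher direct images vanish, which proves the claim.

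Let $Z_1$ and $Z_2$ be the varieties carrying $\CM_a(\lambda)$ and $\CM_b(\mu)$. Attach their initial flags to the initial and the final flag of $Z_0$ respectively. Reading the galleries of $Z_1$ backwards, we obtain a variety of galleries
\[
Z=Z_1\times_FZ_0\times_FZ_2.
\]
Let $\CM$ be the tensor product on $Z$ of $\CM_a(\lambda)$, $\CM_0$, $\CM_b(\mu)$ and $\CU^\chi$. By flat base change, the projection formula and the claim, $R\Gamma(Z,\CM)=R\Gamma(X,K)$ equivariantly.

Denote by $q_1,q_2\colon Z\to F$ the two ends of a gallery and by $r_1,r_2$ the two junctions. By \eqref{class} and \eqref{middle}, the class of $\CM$ is
\[
q_1^*(\lambda+a)^++r_1^*(y^\dagger-a+\chi)+r_2^*(y-b)+q_2^*(\mu+b)^+-\sum a_j\delta_j,
\]
with all $a_j\in(0,1)$. The four weights are dominant, and the first is strictly dominant. So Lemma~\ref{kodaira} applies.
\end{proof}

\begin{corollary}\label{bundle}
Each $\nabla_c(\lambda)$ is a vector bundle.
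\end{corollary}
\begin{proof}
By base change we may work over a field. The complexes $\nabla_{c^\dagger}(0)$ and $\nabla_c(\lambda)$ lie in degrees $\ge0$ and are nonzero by Lemma~\ref{leading}. Their cohomology sheaves are equivariant, hence locally free. Proposition~\ref{vanishing}, with $\CU^\chi$ sufficiently ample, shows that their tensor product has no cohomology sheaves in positive degrees. So neither factor has any.
\end{proof}

Put $\Delta_c(\lambda)=\nabla_{c^\dagger}(\lambda^\dagger)^*$. By Lemmas~\ref{leading} and~\ref{lower}(iii) there are morphisms
\begin{equation}\label{chain}
\Delta_c(\lambda)\to(\CU^{\lambda^\dagger})^*\to\CU^\lambda\to\nabla_c(\lambda),
\end{equation}
and each of them has its cone in $\D^\BG_{\prec\lambda}$.

\subsection{Balanced bundles}

Let $\CF_c$ be the smallest class of objects of $\D^\BG(X)$ that is closed under extensions and contains $0$ and all $\nabla_c(\lambda)[m]$ with $m\ge0$.

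\begin{definition}
An object $E$ is {\sf $c$-balanced} if $E\in\CF_c$ and $E^*\in\CF_{c^\dagger}$.
\end{definition}

By Corollary~\ref{bundle}, a balanced object and its dual both have Tor-amplitude in degrees $\le0$. So a balanced object is a vector bundle. By Proposition~\ref{vanishing}, for a positive pair $(a,b)$ and a dominant character $\chi$ of $\BP$,
\begin{equation}\label{ext}
E^*\in\CF_a,\ E'\in\CF_b\quad\Longrightarrow\quad
\Ext^{>0}(E,E'\otimes\CU^\chi)=\Ext_\BG^{>0}(E,E'\otimes\CU^\chi)=0.
\end{equation}
By Lemma~\ref{pairs}, this applies to any two $c$-balanced bundles.

\begin{proposition}\label{tilting}
For every $\lambda\in\Lambda^+_\BL$ there are a $c$-balanced bundle $\CT_c(\lambda)$ and a morphism $\CT_c(\lambda)\to\nabla_c(\lambda)$ with cone in $\D^\BG_{\prec\lambda}$.
\end{proposition}
\begin{proof}
We use induction with respect to $\prec$. By Lemma~\ref{leading}, the bundles $\CT_c(\mu)$ with $\mu\prec\lambda$ generate the triangulated category $\D^\BG_{\prec\lambda}$. By \eqref{ext}, they have no equivariant morphisms of nonzero degree. Hence every object of this category is isomorphic to a bounded complex of direct sums of them.

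Represent the cone of the composition \eqref{chain} by such a complex $C$, and let $C^{\ge0}\to C\to C^{<0}$ be its stupid truncations. Define $\CT_c(\lambda)$ as the fibre of the composition $\nabla_c(\lambda)\to C\to C^{<0}$. The definition and the octahedral axiom give triangles
\[
C^{<0}[-1]\to\CT_c(\lambda)\to\nabla_c(\lambda),\qquad
\Delta_c(\lambda)\to\CT_c(\lambda)\to C^{\ge0}.
\]
The terms of $C^{<0}[-1]$ lie in $\CF_c$ and are placed in degrees $\le0$, so $\CT_c(\lambda)\in\CF_c$. The dual of the second triangle shows in the same way that $\CT_c(\lambda)^*\in\CF_{c^\dagger}$.
\end{proof}

\section{Verification of generation and triangularity}\label{s-verify}

\begin{lemma}\label{generation}
For $\lambda\in\Lambda^+_\BL$ we have $\CU^\lambda\in\langle\,\CU^{\lambda_w}\mid w\in\SR,\ x_w\le\lambda+c\,\rangle$ in $\D(X)$.
\end{lemma}
\begin{proof}
We use induction with respect to $\prec$. Write $\lambda+c=wx$ with $x$ strictly dominant. Then $w\in\SR$, because $\lambda+c$ is $\BL$-dominant. If $x$ lies in the open box, then $\lambda=\lambda_w$.

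Otherwise $x-\omega$ is strictly dominant for some fundamental weight $\omega$. Let $V=H^0(F,\CL(\omega))$. The bundle $V\otimes\CL(\lambda-w\omega)$ is filtered by the line bundles $\CL(\lambda-w\omega+\nu)$, where $\nu$ runs over the weights of $V$. The bundle $\CL(\lambda)$ occurs once. By Lemma~\ref{convex} and the regularity of $x-\omega$, we have $w(x-\omega)+\nu<x$ for $\nu\neq w\omega$. So all other weights that occur are $\prec\lambda$.

On the other hand, non-equivariantly this bundle is a sum of copies of $\CL(\lambda-w\omega)$, and $\lambda-w\omega\prec\lambda$. Applying $\pi_*$ and Lemma~\ref{lower}(ii), we find that $\CU^\lambda$ lies in the subcategory generated by the $\CU^\mu$ with $\mu\prec\lambda$.
\end{proof}

For $w\in\SR$ put
\[
\CT_w=\CT_c(\lambda_w),\qquad\CT'_w=\CT_{\bar c}(\mu_w)^*.
\]

\begin{lemma}\label{triangular}
Let $v,w\in\SR$, and assume that $x_v<x_w$ does not hold. Then $\RHom(\CT'_v,\CT_w)$ is zero if $v\ne w$, and is $\kk[-\ell(w)]$ if $v=w$.
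\end{lemma}
\begin{proof}
Consider $\lambda,\mu\in\Lambda^+_\BL$ such that
\[
\lambda=\lambda_w\ \text{ or }\ \lambda+c<x_w,\qquad\qquad
\mu=\mu_v\ \text{ or }\ \mu+\bar c<\rho-x_v.
\]
By Lemma~\ref{leading} and Proposition~\ref{tilting}, it suffices to show that $R\Gamma(X,\CU^\lambda\otimes\CU^\mu)$ vanishes unless $v=w$, $\lambda=\lambda_w$ and $\mu=\mu_w$, and that in this case it equals $\kk[-\ell(w)]$.

This complex is $R\Gamma(F,\pi^*\CU^\lambda\otimes\CL(\mu))$. So it is an iterated extension of the complexes $R\Gamma(F,\CL(\nu+\mu))$, where $\nu$ runs over the weights of the fibre of $\CU^\lambda$. By Lemma~\ref{lower}(i), either $\nu=\lambda=\lambda_w$ or $\nu+c<x_w$. Suppose that such a term is nonzero. Since $c+\bar c=\rho$, Lemmas~\ref{bott} and~\ref{convex} give
\[
\rho\ \le\ (\nu+c)+(\mu+\bar c)\ \le\ (\nu+c)^++(\mu+\bar c)^+\ \le\ x_w+(\rho-x_v).
\]
Thus $x_w-x_v$ is a nonnegative combination of simple roots. By our assumption, $x_v=x_w$. So none of the three inequalities is strict.

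Equality in the last one forces $\nu=\lambda=\lambda_w$ and $\mu=\mu_v$. The first one then says that $wx_w+v(\rho-x_w)=u\rho$ for some $u\in\BW$. Since $x_w$ and $\rho-x_w$ are regular, Lemma~\ref{convex} gives $w=u=v$. Finally, $\lambda_w+\mu_w=w\rho-\rho$ by \eqref{weights}, so the one remaining term is $\kk[-\ell(w)]$ by Lemma~\ref{bott}.
\end{proof}

\section{The collections}\label{s-proofs}

\subsection{Proofs}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{precise}]
Fix a centre and an admissible numbering, and put $\CT_i=\CT_{w_i}$, $\CT'_i=\CT'_{w_i}$. By Lemmas~\ref{leading} and~\ref{generation} and Proposition~\ref{tilting}, the bundles $\CT_w$ and $\CU^{\lambda_w}$ agree modulo the subcategory generated by the $\CU^{\lambda_v}$ with $x_v<x_w$. The same holds for the centre $\bar c$, whose points $\rho-x_w$ are ordered in the opposite way. By induction,
\[
\CA_i:=\langle\CT_j\rangle_{j\le i}=\langle\CU^{\lambda_{w_j}}\rangle_{j\le i},\qquad
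\CB_i:=\langle\CT'_j\rangle_{j>i}=\langle(\CU^{\mu_{w_j}})^*\rangle_{j>i}.
\]
By Lemma~\ref{generation}, both $\CA_N$ and $\CB_0$ contain all powers of an ample line bundle. So they are equal to $\D(X)$.

By construction and by \eqref{twist},
\[
\CT_j\in\CF_c,\quad\CT_j^*\in\CF_{c^\dagger},\quad
\CT'_j\in\CF_{\bar c^\dagger},\quad(\CT'_j)^*\in\CF_{\bar c},\quad
\CT_j\otimes\omega_X^{-1}\in\CF_{c-\rho+\rho^\dagger}.
\]
The pairs $(c^\dagger,c)$, $(\bar c,\bar c^\dagger)$, $(c^\dagger,\bar c^\dagger)$ and $(\bar c,c-\rho+\rho^\dagger)$ are positive by Lemma~\ref{pairs}; the last two have sum $\rho^\dagger$. So \eqref{ext} shows that for all $j,l$ and all $m\ge0$ the groups
\begin{gather*}
\Ext^{>0}(\CT_j,\CT_l\otimes\omega_X^{-m}),\qquad\Ext^{>0}(\CT'_j,\CT'_l\otimes\omega_X^{-m}),\\
\Ext^{>0}(\CT_j,\CT'_l\otimes\omega_X^{-m}),\qquad\Ext^{>0}(\CT'_j,\CT_l\otimes\omega_X^{-m-1})
\end{gather*}
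vanish. Lemma~\ref{triangular} gives $\RHom(\CT'_j,\CT_l)=0$ for $j>l$. Together these prove the vanishing asserted for $\CT^{(i)}$.

If $\kk$ is a field, then \eqref{opposite} holds by Lemma~\ref{triangular}. Proposition~\ref{formal} provides the collection and shows that each $\CT^{(i)}$ generates $\D(X)$.

Let $\kk=\ZZ$. The bundles $\CT_c(\lambda)$ keep the properties of Proposition~\ref{tilting} after base change to any field, so the case just proved applies to their reductions. If a quasi-coherent complex $K$ satisfies $\RHom(\CT^{(i)},K)=0$, then its derived tensor products with $\QQ$ and with all finite prime fields vanish. Hence $K=0$, and $\CT^{(i)}$ generates $\D(X)$ by \cite[Thm.~2.1.2]{BvdB}. Thus $\D(X)=\langle\CA_i,\CB_i\rangle$ is a semiorthogonal decomposition for each $i$. Define $\CE_i$ by \eqref{triangle}. This triangle commutes with base change. So the map of perfect complexes $\ZZ\to\RHom(\CE_i,\CE_i)$ is an isomorphism over every residue field, and hence is an isomorphism.

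In both cases $\CE_i$ is obtained from $\CT_i$ by right mutations through $\CE_1,\dots,\CE_{i-1}$. Coevaluation maps between equivariant objects are equivariant, so by induction $\CE_i$ has an equivariant structure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blocks}]
Choose $\varepsilon>0$ such that the points of $\Lambda+c$ outside $\Omega$ are at distance more than $2\varepsilon$ from $\Omega$. Replace $\Omega$ by its closed $\varepsilon$-neighbourhood, and $c$ by a centre at distance less than $\varepsilon$ from it. This does not change the set of $\lambda$ with $\lambda+c\in\Omega$, so we may assume that $c$ is a centre.

If $y\in\Omega$ and $x\le y$, then $x\in\Omega$. So by Lemma~\ref{generation}, $\CA$ is generated by the $\CU^{\lambda_w}$ with $x_w\in\Omega$. For the same reason there is an admissible numbering that lists these $w$ first. Now apply Theorem~\ref{precise}.
\end{proof}

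\begin{proof}[Proof of Corollary~\ref{half}]
Let $h$ be the linear form equal to $1$ on all simple roots, and put
\[
\Omega=\{x\mid h(x^+)\le h(\rho)/2\}.
\]
This set is compact, convex, $\BW$-invariant and symmetric about the origin. For a generic centre no $x_w$ lies on its boundary, and then $x_w\notin\Omega$ if and only if $\rho-x_w\in\Omega$.

Let $\CT=\bigoplus_{x_w\in\Omega}\CT_w$. It generates $\CA=\langle\CL(\lambda)\mid\lambda+c\in\Omega\rangle$. By Theorem~\ref{precise} and Lemma~\ref{generation} for $\bar c$, the category ${}^\perp\CA$ is generated by the $\CL(-\mu)$ with $\mu+\rho-c\in\Omega$. Substituting $\mu=-\lambda-\rho$, we get ${}^\perp\CA=\CA\otimes\CL(\rho)$. Finally, $\Ext^{>0}(\CT,\CT)=\Ext^{>0}(\CT,\CT(\rho))=0$ by \eqref{ext}.
\end{proof}

\subsection{Isotropic Grassmannians}

Let $\BG$ be of type $B_n$, $C_n$ or $D_n$, with the standard coordinates on $\Lambda\otimes\QQ=\QQ^n$. For $\lambda\in\Lambda_\BL^+$ let $y_1>\dots>y_n$ be the absolute values of the coordinates of $\lambda+c$. By definition, $\lambda$ is one of the $\lambda_w$ exactly when $y_j-y_{j+1}<1$ for all $j$ and
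\[
y_n<\tfrac12\ \ (\text{type }B),\qquad y_n<1\ \ (\text{type }C),\qquad y_{n-1}+y_n<1\ \ (\text{type }D).
\]
The Weyl chamber containing $\lambda+c$ gives the bijection of these weights with $\SR$. So the length of the collection is known without any enumeration.

\begin{example}
For the Lagrangian Grassmannian of planes in a four-dimensional space and $c=(\frac15,\frac1{10})$, the weights $\lambda_w$ are $(0,0)$, $(0,-1)$, $(-1,-1)$ and $(1,-1)$. The points $x_w$ are $\frac1{10}(2,1)$, $\frac1{10}(9,2)$, $\frac1{10}(9,8)$ and $\frac1{10}(12,9)$. They form a chain, so the admissible numbering is unique.
\end{example}

\subsection{Usual Grassmannians}

For $\BG=\mathrm{SL}_n$ the condition is that consecutive coordinates of $(\lambda+c)^+$ differ by less than $1$. Let $X=\mathrm{Gr}(k,n)$. Take $c_1>\dots>c_k$ close to $-\frac12$, and $c_{n-j}=(1-\varepsilon)j$ for $0\le j<n-k$, with $\varepsilon>0$ small. The condition then holds for every $\lambda=(\lambda_1,\dots,\lambda_k,0,\dots,0)$ with $n-k\ge\lambda_1\ge\dots\ge\lambda_k\ge0$. There are $\binom nk=N$ such weights. So for this centre the $\CU^{\lambda_w}$ are exactly Kapranov's bundles.

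\end{document}
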